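# A SHORT PROOF OF THE POLYNOMIAL SOLVABILITY OF SHAPED PARTITION PROBLEMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The *Shaped Partition Problem* asks for a partition of $n$ vectors in $\mathbb{R}^k$ into $p$ parts of admissible sizes that maximizes a convex function of the part sums. Hwang, Onn and Rothblum proved that it is solvable in $O(n^{kp^2})$ arithmetic operations, and that the associated polytope has $O(n^{k\binom p2})$ vertices, which can be listed in $O(n^{k^2p^3})$ operations. We derive all three results from two short elementary lemmas. With $d=(k+1)(p-1)$, every vertex is recovered by solving at most $d$ linear equations taken from one explicit list of $O(n)$ equations. The only subroutine is Gaussian elimination, and degenerate data need no separate treatment. The argument gives the sharper bounds $O(n^{d+1})$ for optimization and $O(n^{d-1})$ for the number of vertices.

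## 1. Introduction

In the *Shaped Partition Problem*, the columns $A^1,\ldots,A^n$ of a real $k\times n$ matrix $A$ are to be distributed among $p$ parts. A partition $\pi=(\pi_1,\ldots,\pi_p)$ of $[n]=\{1,\ldots,n\}$ is admissible if its vector of part sizes belongs to a given set $\Lambda$. Its value is $C(A^\pi)$, where $A^\pi$ is the matrix of part sums and $C$ is convex. The largest value is attained at a vertex of the *Shaped Partition Polytope* $\mathcal P_A^\Lambda$, the convex hull of the admissible matrices $A^\pi$. So the task is to produce a short list of partitions that accounts for all vertices.

Hwang, Onn and Rothblum [8] showed that this can be done in strongly polynomial time for fixed $k$ and $p$, even when $\Lambda$ and $C$ are given by oracles. The purpose of this article is to give a simpler proof. For $p\ge2$ and $d:=(k+1)(p-1)$ we obtain the following statements (Section 4 has the precise forms).

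- **Theorem 4.4:** The Shaped Partition Problem is solvable in oracle time $O(n^{d+1})$, hence $O(n^{kp^2})$.
- **Theorem 4.1:** The number of vertices of $\mathcal P_A^\Lambda$ is $O(n^{d-1})$, hence $O(n^{k\binom p2})$.
- **Theorem 4.3:** The vertices of $\mathcal P_A^\Lambda$ can be listed in oracle time $O(n^{d(kp+2)})$, hence $O(n^{k^2p^3})$.

These contain Theorems 4.6, 4.3 and 4.5 of [8], respectively, as well as the finer vertex bound stated in its abstract.

Two earlier routes to polynomiality are known to us. The proof in [8] separates the parts pairwise by hyperplanes. It lifts the points to handle repetitions, perturbs them symbolically along the moment curve, and finds the signs of the perturbed determinants by interpolation. It then lists the separable 2-partitions and assembles $p$-partitions from them. By Alon and Onn [1], for $k\geq3$ any method that lists all separable partitions has an exponent quadratic in $p$.

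The second route uses zonotopes. Onn and Schulman [10] obtained in this way the bound $O(n^{k(p-1)-1})$ when all shapes are admissible, and Onn and Rothblum [9] treated shape constraints. The latter proof combines a refinement theorem for normal fans, a description of the edge directions of transportation polytopes, an algorithm for constructing hyperplane arrangements, and an algorithm for the transportation problem. Arrangements also underlie the recent framework [7] for convex maximization in fixed rank.

The proof below needs no general position, no assembly of 2-partitions, no arrangements and no optimization subroutine. It invokes no result of the papers just mentioned, but its ingredients have a history. For distinct nonzero vectors and bounded shapes, Barnes, Hoffman and Rothblum [3] showed that a vertex partition assigns each vector to the largest of $p$ affine functions. Geometrically, it is induced by a power diagram; see Aurenhammer, Hoffmann and Aronov [2] and the account in [6]. Our Lemma 3.1 is a variant of this fact, proved by the standard method of shortest path potentials. Power diagrams were used for counting in [5], and inequalities with unit margin are familiar in classification [4]. Lemma 3.2 is the Hoffman–Kruskal description of a minimal face of a polyhedron (see [11, Chapter 8]). The exponent $d-1$ is that of [10] in dimension $k+1$, and we claim no novelty for it.

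What we add is a way of making these facts fit together. As in [8], ties are broken using the indices of the elements. Here, however, the tie-breaker is a fixed integer added to each affine function, and the unknown linear part is scaled up to dominate it. Each vertex then comes from an ordinary system of weak linear inequalities, any basic solution of which reveals the partition. The scale factor occurs only in the existence proof, so the algorithm never handles a symbolic quantity.

Section 2 fixes the notation and defines the linear systems. Section 3 proves the two lemmas, and Section 4 deduces the three theorems.

## 2. Shaped Partitions and Their Linear Systems

Superscripts index the columns of a matrix, subscripts index its rows, and $\langle H,X\rangle=\sum_r (H^r)^TX^r$. A *partition* is a tuple $\pi=(\pi_1,\ldots,\pi_p)$ of disjoint, possibly empty, sets with union $[n]$. Its *shape* is $(|\pi_1|,\ldots,|\pi_p|)$. Given a nonempty set $\Lambda$ of shapes, we call $\pi$ a *$\Lambda$-partition* if its shape is in $\Lambda$. For an arbitrary $A\in\mathbb R^{k\times n}$ put

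$$A^\pi:=\Big[\sum_{i\in\pi_1}A^i,\ \ldots,\ \sum_{i\in\pi_p}A^i\Big],\qquad \mathcal P_A^\Lambda:=\operatorname{conv}\{A^\pi:\ \pi\text{ a }\Lambda\text{-partition}\}.$$

**Shaped Partition Problem.** Given $A$, $\Lambda$ and a convex $C:\mathbb R^{k\times p}\to\mathbb R$, find a $\Lambda$-partition $\pi$ maximizing $C(A^\pi)$.

The model of computation is that of [8]. The set $\Lambda$ is given by a membership oracle, and $C$ by an oracle that returns $C(A^\pi)$ on query $A^\pi$ for $\Lambda$-partitions $\pi$. The latter is *$M$-guaranteed* if its answers are rationals of at most $M$ bits. We count oracle queries and real arithmetic operations, including comparisons. Implied constants may depend on $k$ and $p$ (but see Remark 4.5). For $p=1$ there is only one partition, so we assume $p\ge2$.

**Scores.** Let $\bar A^i:=(1,A^i)\in\mathbb R^{k+1}$. Let $Y$ range over the real matrices with rows $0,\ldots,k$ and columns $1,\ldots,p$ whose last column is zero. Thus $Y$ consists of $d=(k+1)(p-1)$ unknowns. The *score* of element $i$ in part $r$ is

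$$g_{i,r}(Y):=(Y^r)^T\bar A^i+(r-1)p^i ,$$

where $p^i$ is the $i$th power of $p$. Let $\pi(Y)$ be the partition that places each element in the part where its score is highest, taking the first such part in case of a tie.

**Linear systems.** With a partition $\pi$ we associate the system of inequalities

$$S(\pi):\qquad g_{i,r}(Y)-g_{i,s}(Y)\ge1\qquad(r\ne s,\ \ i\in\pi_r).$$

Clearly, *every solution $Y$ of $S(\pi)$ satisfies $\pi(Y)=\pi$.* Turning any of these inequalities into an equation gives a member of the list

$$E:\qquad g_{i,r}(Y)-g_{i,s}(Y)=1\qquad(r\ne s,\ \ i\in[n]).$$

This list has $np(p-1)$ members and depends on neither $\pi$ nor $\Lambda$.

**Example 2.1. Repeated vectors.** Let $A=0$ and $p=2$, so that no function of $A^i$ distinguishes the elements. The two scores of $i$ are $Y_0^1$ and $2^i$. For $m\in[n]$, the equation $Y^1_0-2^m=1$ of $E$ yields the partition $([m],[n]\setminus[m])$, and the equation $2-Y_0^1=1$ yields $(\emptyset,[n])$. So the constant terms supply a partition of every shape.

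## 3. Preparation

Say that $H\in\mathbb R^{k\times p}$ *exposes* a vertex $v$ of $\mathcal P_A^\Lambda$ if $\langle H,v-A^\sigma\rangle>0$ for every $\Lambda$-partition $\sigma$ with $A^\sigma\neq v$. The matrices exposing a given vertex form a nonempty open cone. The first lemma shows that each vertex comes from a feasible system $S(\pi)$.

**Lemma 3.1.** *Let $H$ expose a vertex $v$ of $\mathcal P_A^\Lambda$. There is a $\Lambda$-partition $\pi$ with $A^\pi=v$ such that, for all sufficiently large $t$, the system $S(\pi)$ has a solution with $Y^r_j=t(H^r_j-H^p_j)$ for all $j\in[k]$ and $r\in[p]$.*

*Proof.* Give each partition $\sigma$ the weight $w(\sigma):=\sum_r\sum_{i\in\sigma_r}(r-1)p^i$. By uniqueness of base $p$ expansions, the weights are distinct multiples of $p$. Let $\pi$ be the heaviest $\Lambda$-partition with $A^\pi=v$. Put

$$u_{i,r}:=t(H^r)^TA^i+(r-1)p^i,\qquad u(\sigma):=\sum_r\sum_{i\in\sigma_r}u_{i,r}=t\langle H,A^\sigma\rangle+w(\sigma).$$

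For all sufficiently large $t$ we have

$$u(\pi)-u(\sigma)\ge p\qquad\text{for every $\Lambda$-partition }\sigma\ne\pi. \tag{1}$$

Indeed, if $A^\sigma=v$ this holds by the choice of $\pi$, and otherwise it holds because $\langle H,v-A^\sigma\rangle>0$.

Form a directed multigraph on $[p]$ as follows. For each $r\neq s$ and $i\in\pi_r$, draw an arc from $r$ to $s$ with label $i$ and length $u_{i,r}-u_{i,s}-1$. A simple directed cycle has $q\le p$ arcs, whose labels lie in distinct parts. Moving each label along its arc turns $\pi$ into a different partition $\sigma$ of the same shape. The length of the cycle is $u(\pi)-u(\sigma)-q$, which is nonnegative by (1).

As there is no negative cycle, the walks ending at a node $s$, including the empty walk, have a minimum length $b_s$. Extending a shortest walk ending at $r$ by one arc gives

$$b_s\le b_r+u_{i,r}-u_{i,s}-1\qquad(r\ne s,\ \ i\in\pi_r).$$

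These are exactly the inequalities $S(\pi)$ for the matrix with columns $Y^r:=\big(b_r-b_p,\ t(H^r-H^p)\big)$. □

The second lemma replaces a feasible system by a few equations. For a system $B$ of linear inequalities, $B^=$ denotes the corresponding system of equations.

**Lemma 3.2.** *Every finite feasible system $S$ of weak linear inequalities in $m$ unknowns has a subsystem $B$, possibly empty, with $|B|\le m$, such that $B^=$ is solvable and all its solutions satisfy $S$.*

*Proof.* Choose a solution $y$ of $S$ whose set $T$ of tight inequalities is as large as possible. Suppose some solution $z$ of $T^=$ violates $S$, and consider the last point satisfying $S$ on the segment from $y$ to $z$. At that point all of $T$ is tight, and so is some inequality violated by $z$. This contradicts the choice of $y$. Hence all solutions of $T^=$ satisfy $S$. Being a solvable linear system in $m$ unknowns, $T^=$ is equivalent to a subsystem $B^=$ of at most $m$ equations. □

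## 4. Vertex Enumeration and Optimization

By the two lemmas, each vertex is determined by at most $d$ equations of $E$, so there are $O(n^d)$ vertices. The freedom in $t$ saves one equation.

**Theorem 4.1.** *For every $A\in\mathbb R^{k\times n}$ and every nonempty set $\Lambda$ of shapes, the number of vertices of $\mathcal P_A^\Lambda$ is at most*

$$2\sum_{j=0}^{d-1}\binom{np(p-1)}{j}=O(n^{d-1}).$$

*In particular, it is $O(n^{k\binom p2})$.*

*Proof.* Since the exposing matrices form an open cone, each vertex is exposed by some $H$ with $H_1^1-H_1^p=\pm1$. Fix one such $H$ per vertex, and one $t$ large enough for all of them in Lemma 3.1. Each vertex then equals $A^\pi$ for some $\pi$ such that $S(\pi)$ stays feasible after one of the two substitutions $Y_1^1=\pm t$. This leaves $d-1$ unknowns. By Lemma 3.2, there are at most $d-1$ equations of $E$ which, under that substitution, are solvable and force $\pi(Y)=\pi$. So the sign and these equations determine the vertex, and the bound follows. Finally,

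$$k\tbinom p2-(d-1)=\tfrac12(p-2)\big(k(p-1)-2\big)\ge0.\qquad\square$$

Both algorithmic theorems rest on the following procedure.

**Algorithm.** For each set of at most $d$ equations of $E$, find one solution $Y$ by Gaussian elimination, if there is any. Record $\pi(Y)$ if its shape is in $\Lambda$.

**Lemma 4.2.** *The algorithm records a list $\Pi$ of $O(n^d)$ $\Lambda$-partitions such that every vertex of $\mathcal P_A^\Lambda$ equals $A^\pi$ for some $\pi\in\Pi$. It uses $O(n^{d+1})$ arithmetic operations and $O(n^d)$ queries. For rational $A$ and fixed $k,p$ it is strongly polynomial.*

*Proof.* By Lemma 3.1, each vertex equals $A^\pi$ for a $\Lambda$-partition $\pi$ with $S(\pi)$ feasible. Let $B$ be the subsystem of $S(\pi)$ given by Lemma 3.2. When the algorithm reaches $B^=$, whichever solution $Y$ it finds satisfies $S(\pi)$. So it records $\pi(Y)=\pi$.

There are $O(n^d)$ sets of equations. Each takes $O(1)$ operations to solve, $O(n)$ operations to form $\pi(Y)$, and one query. The integers $(r-1)p^i$ are computed once, in $O(n)$ operations, and have $O(n)$ bits. Every number arising in an elimination or a score is obtained from these integers and the entries of $A$ by $O(1)$ operations. For rational $A$ it therefore has polynomial bit size. □

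To list the vertices it remains to discard the superfluous points, and Lemma 3.2 does this too.

**Theorem 4.3.** *Given $k,p,n$, a matrix $A\in\mathbb R^{k\times n}$ and an oracle for a nonempty set $\Lambda$ of shapes, the vertices of $\mathcal P_A^\Lambda$ can be listed with $O(n^{d(kp+2)})$, hence $O(n^{k^2p^3})$, arithmetic operations and queries. For rational $A$ and fixed $k,p$ the algorithm is strongly polynomial.*

*Proof.* Compute $U:=\{A^\pi:\pi\in\Pi\}$, removing repetitions, in $O(n^{2d})$ operations. By Lemma 4.2, $\mathcal P_A^\Lambda=\operatorname{conv}U$. So $v\in U$ is a vertex exactly when the system

$$\langle H,v-v'\rangle\ge1\qquad(v'\in U\setminus\{v\})$$

in the $kp$ unknowns $H$ is feasible. By Lemma 3.2, we can decide this by finding one solution of $B^=$, if any, for each subsystem $B$ with $|B|\le kp$, and checking it against the whole system. Over all $v$ this takes $O(|U|^{kp+2})=O(n^{d(kp+2)})$ operations. The exponent satisfies

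$$d(kp+2)\le 2k^2(p-1)(p+2)=k^2\big(p^3-(p-2)(p^2-2)\big)\le k^2p^3.$$

Each number in these tests arises by $O(1)$ operations from sums of at most $n$ entries of $A$, so it has polynomial bit size for rational $A$. □

We come to the main theorem, which uses only Lemma 4.2.

**Theorem 4.4.** *Given $k,p,n$, a matrix $A\in\mathbb R^{k\times n}$, and oracles for a nonempty set $\Lambda$ of shapes and a convex $C$ on $\mathbb R^{k\times p}$, the Shaped Partition Problem can be solved with $O(n^{d+1})$, hence $O(n^{kp^2})$, arithmetic operations and queries. For rational $A$, fixed $k,p$ and an $M$-guaranteed oracle for $C$, the algorithm is strongly polynomial, with bit complexity polynomial in $n$, $M$ and the size of $A$.*

*Proof.* For each $\pi\in\Pi$ compute $A^\pi$ in $O(n)$ operations and query $C(A^\pi)$. Output a partition of largest value. It is optimal, because a convex function attains its maximum over $\mathcal P_A^\Lambda$ at a vertex, and $\Pi$ accounts for every vertex. The total cost is $O(n^{d+1})$, and

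$$d+1\le(k+1)p\le kp^2.$$

Beyond the work in Lemma 4.2, we only add entries of $A$ and compare $M$-bit rationals, which gives the last assertion. □

**Remark 4.5.** For $n\ge2$, the bounds $O(n^{kp^2})$ and $O(n^{k^2p^3})$ hold even with constants independent of $k$ and $p$. The number of sets of equations tried is at most

$$(4n)^d\Big(1+\frac1{4n}\Big)^{np^2}\le(4n)^de^{p^2/4}\le n^{3d+p^2/2}=:N.$$

Up to factors polynomial in $k$ and $p$, the two algorithms cost at most $nN$ and $N^{kp+2}$. If $p\ge20$ or $k\ge25$, then $3d+p^2/2\le0.8\,kp^2$. These costs are then at most $n^{0.9kp^2}$ and $n^{0.9k^2p^3}$, which leaves room for the polynomial factors. Only finitely many pairs $(k,p)$ remain, and the theorems cover them.
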